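# Covering a Polygonal Domain with Pieces of Unit Geodesic Diameter Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to cover a polygon by the fewest subpolygons of geodesic diameter at most 1, where the polygon and the pieces may have holes. The problem is NP-hard, and no exact algorithm of any running time was known. We prove that none exists: for some fixed $n$ and $k$, it is undecidable whether a polygon with holes and $n$ rational vertices can be covered by $k$ such pieces. The same holds if the pieces are arbitrary sets and distances are measured in the input polygon. Consequently, for some $\varepsilon>0$, no algorithm, however slow, finds a $(1+\varepsilon)$-approximation. In contrast, we give an exact algorithm for covering a simple polygon with weakly simple pieces.

## 1 Introduction

Breaking a polygon into few manageable pieces is one of the oldest tasks in computational geometry, and its difficulty depends on which pieces are allowed. Covering with pieces that fit in a unit square is NP-hard [5], but has a polynomial-time approximation scheme (PTAS), even in polygons with holes [1]. Covering with convex or star-shaped pieces is $\exists\mathbb R$-complete [2, 3]. All of these problems are decidable, because a bounded number of real parameters describes an optimal solution. Undecidability is familiar from other settings, such as tilings of the whole plane [9, 13] and ray tracing in three dimensions [17].

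We consider pieces that are small in the shortest-path metric. Bounding the geodesic *radius* models facility location. Browne and Kasthurirangan [12] give a 9-approximation for this problem in simple polygons. Here too an optimal solution has a short description, namely its list of centers.

Bounding the geodesic *diameter* models clustering, and is less well understood. For partitioning a simple polygon, Abrahamsen and Rasmussen [4] gave a 72-approximation, which was improved to 15 in [12]. Browne and Kasthurirangan point out that no exact algorithm is known, even with exponential time or for inputs of constant size. They leave the approximability of the covering version open, and remark that the PTAS of [1] seems hard to adapt. We show that for covering polygons with holes, exact algorithms and approximation schemes are both impossible. We know of no published undecidability result for covering a polygon with the fewest pieces of a given kind.

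### 1.1 Preliminaries

A *polygonal domain* is a polygon that may have holes. Inputs have rational coordinates. We write $|z|$ for the Euclidean norm and $d_P(p,q)$ for the length of a shortest path from $p$ to $q$ in $P$.

We adopt the terminology of [12]. A *small GD-piece* is a polygonal domain $Q$ with $d_Q(p,q)\le 1$ for all $p,q\in Q$. A *small GD-cover* of $P$ is a collection of such pieces whose union is $P$, and $\mathrm{opt}$ is the least size of one. **Small GD-Cover** asks, given $P$ and $k$, whether $\mathrm{opt}\le k$. It is NP-hard in polygonal domains [20, 12].

As in [1], pieces may have holes. The definition in [12] is worded for simple polygons, although the balls and Voronoi cells used there as pieces of a polygonal domain can have holes. Remark 1.4 discusses the conventions.

A *cluster* is any set $S\subseteq P$ with $d_P(p,q)\le1$ for all $p,q\in S$. Every small GD-piece contained in $P$ is a cluster.

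We use three standard facts.

**Shortest paths.** In a simple polygon $P$, the shortest path $\pi_P(p,q)$ is unique and depends continuously on $p$ and $q$. Every locally shortest path is shortest, and a geodesic ball contains the shortest path between any two of its points [11, 19].

**Tarski's theorem.** First-order sentences over the reals are decidable, and a point of a nonempty definable set can be computed [8].

**Counter machines.** A *two-counter machine* has configurations $\mathbf c=(q,c_1,c_2)$, where $q$ is a state and $c_1,c_2\in\mathbb N$. An instruction $(q,\text{test},q',a_1,a_2)$ applies in state $q$ if its test holds. The test is "$c_i=0$", "$c_i>0$", or absent. The instruction moves to state $q'$ and adds $a_i\in\{-1,0,1\}$ to $c_i$. The halting states $q_{\rm acc}$ and $q_{\rm rej}$ have no instructions. In every other state exactly one instruction applies, and it keeps the counters nonnegative. On input $w$, the machine starts in $\mathbf c_0=(q_0,w,0)$, where $q_0$ is not a halting state.

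We fix a machine $\mathcal M$ such that **no decidable set contains all accepted inputs and no rejected input**. One exists because the sets of programs that output 0 and that output 1 are recursively inseparable [18], and a two-counter machine started on $2^j$ can simulate program $j$ [15, Chapter 14]. We assume that $\mathcal M$ empties its counters before rejecting.

### 1.2 Overview of results

Our main result is the following.

**Theorem 1.1.** *There are constants $n,k$ and an algorithm that maps each $w\in\mathbb N$ to a polygonal domain $P_w$ with $n$ rational vertices such that:*

1. *if $\mathcal M$ accepts $w$, then $P_w$ has a small GD-cover with $k$ pieces;*
2. *if $\mathcal M$ rejects $w$, then $P_w$ cannot be covered by $k$ clusters.*

*In particular, Small GD-Cover is undecidable, even for fixed $n$ and $k$.*

**Corollary 1.2.** *There is an $\varepsilon>0$ such that no algorithm computes, for every polygonal domain, a number between $\mathrm{opt}$ and $(1+\varepsilon)\,\mathrm{opt}$. Moreover, no computable function of the input bounds the number of vertices needed by an optimal cover.*

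The holes of $P$ are responsible, as we show in Section 2. There we allow degenerate (weakly simple) pieces, as in [4].

**Theorem 1.3.** *There is an algorithm that computes the least number of clusters covering a given simple polygon, and returns a cover by that many weakly simple polygons of geodesic diameter at most 1.*

Theorem 1.1 rests on one observation. Suppose that a piece joins two small rooms by two routes, each of length 1 between the room centers. In suitable coordinates, a point $(x,y)$ in one room and a point $(x',y')$ in the other are at distance
$$1+(y-y')-|x-x'|.$$
All such pairs in the piece are within distance 1 exactly when some 1-Lipschitz function has the first end of the piece below its graph and the second end above it. So one piece can carry an entire *function* from room to room. Covering a room imposes an inequality between the functions that meet there.

In Section 3 we write a run of $\mathcal M$ into a single function. In Section 4 we enforce the necessary inequalities by a planar circuit, and in Section 5 we turn the circuit into a polygonal domain. Section 6 lists open questions.

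Several ingredients have precedents. Simulating machines by piecewise affine maps goes back to Moore [16] and to Koiran, Cosnard and Garzon [14]. Bae, Korman and Okamoto [6] showed the role of multiple shortest paths in the diameter of a polygonal domain. Forcing pieces by points that no piece can share is standard in hardness proofs such as [2, 3]. Recursive inseparability is a familiar way to treat tame and arbitrary solutions together; see [7] for a recent use in graph coloring.

**Remark 1.4.** Theorem 1.1 applies to every class of pieces between small GD-pieces and clusters, such as pieces with curved sides. It applies to partitions into clusters, since subsets of clusters are clusters. It also holds for hole-free pieces with distances measured in $P$ (Remark 5.6). We make no claim about hole-free pieces measured in their own metric, or about partitions into connected pieces.

## 2 An Exact Algorithm for Simple Polygons

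We start with the shorter proof, that of Theorem 1.3. Let $P$ be a simple polygon with $n$ edges. In this section, a set is *convex* if it contains $\pi_P(p,q)$ whenever it contains $p$ and $q$. Let $\operatorname{hull}(S)$ be the smallest closed convex set containing $S$, and let
$$\operatorname{cone}(a,b,c)=\bigcup_{z\in\pi_P(b,c)}\pi_P(a,z).$$

**Observation 2.1.** *The hull of a cluster $S$ is a cluster.*

*Proof.* The unit ball around a point of $S$ contains $S$, and hence $\operatorname{hull}(S)$. So the unit ball around a point of $\operatorname{hull}(S)$ contains $S$, and hence $\operatorname{hull}(S)$. ∎

The next lemma adapts the classical nerve argument [10].

**Lemma 2.2.** *If $k$ clusters cover $P$, then there are clusters $W_1,\dots,W_k$ of at most $2^{n+k}$ points each such that the sets $\operatorname{cone}(a,b,c)$, with $a,b,c$ in a common $W_i$, cover $P$.*

*Proof.* Let $C_1,\dots,C_k$ be the hulls of the clusters, and let $C_{k+1},\dots,C_{k+n}$ be the edges of $P$. For each nonempty index set $I$ with $\bigcap_{i\in I}C_i\ne\emptyset$, choose a point $p_I$ in this intersection. Put $W_i=\{p_I: i\in I\}\subseteq C_i$.

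For a set $\sigma$, let $I(\sigma)=\{i:C_i\cap\sigma\neq\emptyset\}$. By compactness, in a sufficiently fine triangulation of $P$ the point $p_{I(\sigma)}$ exists for every vertex, edge and triangle $\sigma$.

Define a continuous map $F:P\to P$ on the barycentric subdivision. Send the barycenter of $\sigma$ to $p_{I(\sigma)}$, send edges to shortest paths at constant speed, and fill in triangles by cones. A triangle of the subdivision corresponds to a chain $v\subset e\subset t$. Some $C_i$ with $i\le k$ contains $v$, and then all three corners are sent into $W_i$.

Likewise, $F$ maps every edge of $P$ into itself. Hence $F|_{\partial P}$ is homotopic to the identity within $\partial P$, and so $F$ is onto. ∎

*Proof of Theorem 1.3.* Shortest paths have $O(n)$ segments, so for each $k$ the conclusion of Lemma 2.2 is a first-order sentence. Test $k=1,2,\dots$ until it is true, compute the sets $W_i$, and return their hulls.

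The hull of a finite set is a weakly simple polygon [19]. The hulls contain the cones, so they cover $P$. They are convex clusters, so their own geodesic diameters are at most 1. By Lemma 2.2, fewer clusters do not suffice. ∎

## 3 From Counter Machines to Inequalities

In this section we encode a run of $\mathcal M$ in a function $g:\mathbb R\to\mathbb R$, called a *profile*. The encoding tolerates an error proportional to $\mu^{-u}$ at position $u$, which will absorb the nonlinearity of Euclidean distance. Throughout the paper,
$$\mu=125/84.$$
This value lets us use rational coordinates later.

### 3.1 Description of the rules

A *term* is an expression $h(g(u+d))$, where $d\in\mathbb Z$ and $h$ lies in the group generated by $v\mapsto v+1$ and $v\mapsto\mu v$. A *rule* $\rho$ is an inequality $g(u)\ge\Phi_\rho g(u)$, where $\Phi_\rho g(u)$ is a minimum of finitely many terms. When stating a rule, we may shift $u$ by an integer on both sides.

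Number the states $5,\dots,m$, and put $N=2m+2$ and $\Lambda=\mu^{10}>41$. A configuration $\mathbf c=(q,c_1,c_2)$ uses the six *slots* $0,1,2,3,4,q$. Their values, with an error $|\xi|\le\frac14$, are
$$V_0(\mathbf c,\xi)=V_q(\mathbf c,\xi)=40+\xi,$$
$$V_{2i-1}(\mathbf c,\xi)=20+(10+\xi)\mu^{-c_i},\qquad V_{2i}(\mathbf c,\xi)=20+(-10+\xi)\mu^{-c_i}\qquad(i=1,2).$$
Slots $0$ and $q$ are *markers*, and the distance between them records the state. The other four are *data* slots. The following is immediate.

**Observation 3.1.** *All data values lie in $[9,31]$. If $c_i=0$, then $V_{2i-1}\ge29$ and $V_{2i}\le11$. If $c_i>0$, then $V_{2i-1}\le27$ and $V_{2i}\ge13$.*

Give every instruction the *stride* $S=N$. Add one extra instruction, with stride $S=-N$, that leads from $q_{\rm rej}$ to $q_{\rm rej}$, has no test, and changes no counter. It carries a rejection back to the start of the run.

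For an instruction $(q,\text{test},q',a_1,a_2)$, let $\operatorname{guard}(u)$ be the minimum of
$$g(u)+100,\qquad \Lambda(g(u)-35),\qquad \Lambda(g(u+q)-35),$$
and, if there is a test, one more term. This term is $\Lambda(g(u+2i-1)-28)$ for "$c_i=0$", and $\Lambda(g(u+2i)-12)$ for "$c_i>0$". The term $g(u)+100$ is needed only in Section 4.

The instruction contributes six rules:
$$g(u+S+j)\ge\min\{\operatorname{guard}(u),\ g(u)\}\qquad(j\in\{0,q'\}),$$
$$g(u+S+j)\ge\min\{\operatorname{guard}(u),\ 20+\mu^{-a_i}(g(u+j)-20)\}\qquad(j\in\{2i-1,2i\},\ i=1,2).$$

### 3.2 Analysis of the rules

Let $C\ge1$, and let $u_*$ be an integer with $C\mu^{-u_*}\le\frac1{100}$. For an input $w$, put $u_t=u_*+w+tN$. Since $\mu^{N-2}\ge2$,
$$C\mu^{-u}\le\tfrac1{100}\,2^{-t}\mu^{-(w+t)}\qquad\text{whenever } t\ge0\text{ and }u\ge u_0+t(N-1).\tag{1}$$
Note that after $t$ steps both counters are at most $w+t$.

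**Lemma 3.2.** *If $\mathcal M$ rejects $w$, then no profile satisfies all of the following.*

- *(R1) For every rule $\rho$, every $u\ge u_0$ and every $v\in[0,41]$, if $\Phi_\rho g(u)\ge v$ then $g(u)\ge v-C\mu^{-u}$.*
- *(R2) $g(u_0+j)\ge V_j(\mathbf c_0,0)-C\mu^{-u_0}$ for every slot $j$ of $\mathbf c_0$.*
- *(R3) $g(u_0+q_{\rm rej})\le21$.*

*Proof.* Assume (R1) and (R2). Say that block $t$ *holds* $(\mathbf c,\xi)$ if $g(u_t+j)\ge V_j(\mathbf c,\xi)$ for every slot $j$ of $\mathbf c$. By (R2) and (1), block 0 holds $(\mathbf c_0,-\frac1{100})$.

Suppose that block $t$ holds $(\mathbf c,\xi)$ and that an instruction leads from $\mathbf c$ to $\mathbf c'$. Let $t'=t+S/N$, and suppose that $t'\ge0$ and that the counters of $\mathbf c'$ are at most $w+t'$. By Observation 3.1, $\operatorname{guard}(u_t)\ge41$. So the rule for slot $j$ has right-hand side at least $V_j(\mathbf c',\xi)$. By (R1) and (1), block $t'$ holds $(\mathbf c',\xi-2^{-t'}/100)$.

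Follow the run forward until it rejects, and then follow the extra instruction back to block 0. Each block is visited at most twice, so the error stays in $[-\frac4{100},0]$. Hence $g(u_0+q_{\rm rej})>39$, and (R3) fails. ∎

**Lemma 3.3.** *If $\mathcal M$ accepts $w$, then there is a 200-Lipschitz profile $g$ with values in $[2,41]$, equal to 2 outside a bounded interval, with the following properties. For all sufficiently small $\varepsilon>0$, and $\zeta(u)=\min\{1,C(\mu^{-u}+\varepsilon)\}$:*

- *(A1) $\Phi_\rho g(u)\le g(u)-\zeta(u)$ for every rule $\rho$ and every real $u$;*
- *(A2) $g(u_0+j)\ge V_j(\mathbf c_0,0)+\zeta(u_0+j)$ for every slot $j$ of $\mathbf c_0$;*
- *(A3) $g(u_0+q_{\rm rej})=2$.*

*Proof.* Let $\mathbf c_0,\dots,\mathbf c_T$ be the run, let $\xi_t=\frac14-2^{-t-3}$, and let $\varepsilon\le\mu^{-u_{T+1}}$. For each $t\le T$ and each slot $j$ of $\mathbf c_t$, define a *bump* by its value at $u_t+j+\nu$:
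$$V_j(\mathbf c_t,\xi_t)-200|\nu|\ \ \text{(markers)},\qquad V_j(\mathbf c_t,\xi_t)-200\max\{0,|\nu|-\tfrac14\}\ \ \text{(data)}.$$
Every bump is negative for $|\nu|\ge\frac12$. Let $g$ be the maximum of 2 and all the bumps. Then (A3) is clear. Property (A2) follows from (1), since $\xi_0=\frac18$ raises each value by at least $\mu^{-w}/8$.

For (A1), consider an instruction with state $q$, its six rules as written above, and a real $u$. If $\operatorname{guard}(u)\le0$, the rules hold with slack 2.

Otherwise $g(u)>35$ and $g(u+q)>35$, so $u$ and $u+q$ are each within $\frac1{20}$ of a marker. These two markers are at integers, so they are exactly $q$ apart. Markers of different blocks are more than $m$ apart. Therefore $u=u_t+\nu$ with $|\nu|<\frac1{20}$, and $q$ is the state of $\mathbf c_t$. In particular, $t<T$ and $S=N$.

Now $g(u+j)=V_j(\mathbf c_t,\xi_t)$ for the data slots, and $g(u)=40+\xi_t-200|\nu|$. Since the guard is positive, Observation 3.1 shows that the test holds in $\mathbf c_t$. So the instruction leads to $\mathbf c_{t+1}$.

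The right-hand side of the rule for slot $j$ is thus at most the value that the bump at $u_{t+1}+j$ would take at $u+N+j$ if its error were $\xi_t$. Its actual error is $\xi_{t+1}$, so the slack is at least $2^{-t-4}\mu^{-(w+t+1)}$. By (1), this exceeds $2C\mu^{-(u+N+j)}\ge\zeta(u+N+j)$. ∎

## 4 From Inequalities to Planar Circuits

We now define the systems that a polygonal domain can express, and show that they can enforce the rules of Section 3.

### 4.1 Circuits

An angle is *Pythagorean* if its sine and cosine are rational. Such angles are dense. An *opening* is a Pythagorean angle $\theta\in(0,\frac\pi2)$ with $\sin\theta\le\frac{63}{65}$, so that $\cos\theta\ge\frac{16}{65}>\frac15$. A *tilt* is a Pythagorean angle $\gamma$ with $|\gamma|\le10^\circ$. Let $R_\gamma$ be the rotation by $\gamma$, and put
$$\Delta_\theta=\operatorname{diag}(\sin\theta,\cos\theta),\qquad J=\operatorname{diag}(-1,1).$$

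A *circuit* has finitely many *sites*, placed on a circle, and finitely many *variables*. Each variable has two disjoint nonempty sets of sites, its *entries* and its *exits*. Its *hull* is the Euclidean convex hull of these sites. A *port* is a pair of a variable and one of its sites. Every port has an opening, and every entry port also has a tilt. We require the following.

- **(C1)** Each site is either a *terminal*, with one port, or an *inner site*, with one entry port and $r\ge1$ exit ports.
- **(C2)** Two hulls are disjoint or meet only in one common site. The entries of a variable are consecutive among its sites.
- **(C3)** At an inner site, the hulls appear from one side to the other in an order $B,A_1,\dots,A_r$, where $B$ has the entry port and the openings of $A_1,\dots,A_r$ strictly decrease.

The *matrix* of an entry port is $M=\Delta_\theta R_\gamma$, and that of an exit port is $M=J\Delta_\theta$.

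For a function $f$ and a point $p=(x,y)$, let $\operatorname{dep}(f,p)=f(x)-y$. The *subgraph* of $f$ is the set where this depth is nonnegative.

Assign a function $f_A:\mathbb R\to\mathbb R$ to each variable $A$. The *margin* of a port of $A$ at $z\in\mathbb R^2$ is $\operatorname{dep}(f_A,Mz)$ for an entry port, and $-\operatorname{dep}(f_A,Mz)$ for an exit port. The margin of a site is the largest margin of its ports. Informally, a nonnegative margin means that $z$ is covered.

Fix $C_0\ge1$, $\delta>0$, and for every terminal $X$ a rational point $s_X$ with $0<|s_X|\le\delta$, called its *pin*.

- A **weak solution** consists of 1-Lipschitz functions such that the margin is at least $-C_0|z|^2$ at every inner site for all $|z|\le\delta/20$, and at every terminal for $z=s_X$.
- A **strong solution** consists of $\frac1{200}$-Lipschitz functions that vanish at 0 and have one-sided derivatives there. For some $\varepsilon>0$, the margin must be at least $C_0|z|^2+\varepsilon|z|$ at every inner site for all $|z|\le\delta$, and at every terminal for $z=s_X$.

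The rest of this section proves the following lemma.

**Lemma 4.1.** *There is a circuit with this property. For every $C_0\ge1$ and every sufficiently small $\delta>0$, some algorithm computes pins from $w$ such that a strong solution exists if $\mathcal M$ accepts $w$, and no weak solution exists if $\mathcal M$ rejects $w$.*

### 4.2 Description of the circuit

At an inner site, the *step* from an exit port with matrix $M_l$ to the entry port with matrix $M$ is $MM_l^{-1}$. The possible steps are the matrices $\Delta_{\theta'}R_\gamma\Delta_\theta^{-1}J$, and $J$ is one of them. A *word* is a product of steps. The words form a group that contains every $\Delta_{\theta'}R_\gamma\Delta_\theta^{-1}$.

**Lemma 4.2.** *The matrices $\mu I$ and $D=\operatorname{diag}(1,\mu)$ are words without tilts. For every small Pythagorean $\gamma>0$, there is a word $U=\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)$ of fixed length with rational $\beta>0$. As $\gamma\to0$, we have $\beta\to0$, and each step of $U$ tends to an invertible diagonal matrix with positive second entry.*

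*Proof.* Openings with (sine, cosine) equal to $(\frac{60}{65},\frac{25}{65})$ and $(\frac{63}{65},\frac{16}{65})$ give the word $K_1=\operatorname{diag}(\frac{21}{20},\frac{16}{25})$. Their complementary angles give $K_2=\operatorname{diag}(\frac{16}{25},\frac{21}{20})$. The pairs $(\frac{20}{29},\frac{21}{29})$ and $(\frac{21}{29},\frac{20}{29})$ give $K_3=\operatorname{diag}(\frac{21}{20},\frac{20}{21})$. Then $K_1K_2=\mu^{-1}I$ and $K_3K_1^{-1}=D$.

Let $\Delta=\operatorname{diag}(\frac35,\frac45)$. Multiplying out gives
$$W=(\Delta R_{-2\gamma}\Delta^{-1})(\Delta_{2\gamma}\Delta_\gamma^{-1})(\Delta R_\gamma\Delta^{-1})=\begin{pmatrix}a&0\\ b&1\end{pmatrix},$$
where $a=2\cos2\gamma$ and $b=-\frac43(4\cos^2\gamma-1)\tan\gamma$. The three factors tend to $I$, $\operatorname{diag}(2,1)$ and $I$. Take $U=WDW^{-1}D^{-1}$, which has the stated form with $\beta=(1-\mu)b/a$. ∎

We represent the value $v$ at position $u$ by the point
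$$p(u,v)=\mu^{-u}(1,\beta v).$$
To a term $h(g(u+d))$ with $h(v)=\alpha v+b$ we associate the matrix
$$L=\mu^d\begin{pmatrix}1&0\\ b\beta&\alpha\end{pmatrix},\qquad\text{so that}\qquad L\,p(u+d,v)=p(u,h(v)).\tag{2}$$
It is a product of $\mu I$, $D$, $U$ and their inverses, and the form of this product does not depend on $\gamma$.

A *chain* from a variable $A$ to a variable $B$ for a word $T_j\cdots T_1$ consists of $j$ new sites and $j-1$ new variables $B_1,\dots,B_{j-1}$. Its $i$-th site is an exit of $B_{i-1}$ and an entry of $B_i$, with step $T_i$, where $B_0=A$ and $B_j=B$. By appending $JJ$, we make sure that $j\ge2$.

Number the rules $1,\dots,R$, and let $E=JD=\operatorname{diag}(-1,\mu)$. The circuit has three parts.

**The ring.** Take variables $A_0,\dots,A_R$. Join each $A_{\rho-1}$ to $A_\rho$ by a chain for $JJ=I$. Join $A_R$ to $A_0$ by a chain for $E^{-1}$ without tilts.

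**The gates.** Let rule $\rho$ have terms with matrices $L_1,\dots,L_r$. Add a site $Z_\rho$ that is an untilted entry of $A_\rho$ and an exit of new variables $B^1,\dots,B^r$, with fixed decreasing openings. Let $T_l$ be the step at $Z_\rho$ from $B^l$ to $A_\rho$. Put $H_l=T_l^{-1}EL_l$, $H_0=I$ and $B^0=A_\rho$. Join each $B^{l-1}$ to $B^l$ by a chain for $H_lH_{l-1}^{-1}$.

**The terminals.** Give $A_0$ six entry terminals and one exit terminal, untilted and with $\sin\theta=\frac35$. Choose their pins so that the points $Ms_X$ are $p(u_0+j,V_j(\mathbf c_0,0))$ for the six slots $j$ of $\mathbf c_0$, and $p(u_0+q_{\rm rej},20)$ for the exit. Here $u_0=u_*+w$, for a constant $u_*$ chosen below. Only the pins depend on $w$.

A gate thus reads the half-line $x>0$ and writes on $x<0$, and the ring reflects the result back. This detour is what lets every inequality around the ring hold with slack.

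**Observation 4.3.** *The sites can be placed so that (C1)–(C3) hold.*

*Proof.* Place the sites of the ring's chains around the circle in order. Between the chain entering $A_0$ and the chain leaving it, put the entry terminals and then the exit terminal. Between the ring chains entering and leaving $A_\rho$, put $Z_\rho$, followed by all sites of the gate's chains in reverse order.

The hull of $A_\rho$ is a quadrilateral with two entries followed by two exits. The gate lies behind the side joining $Z_\rho$ to the gate's first site. The hulls of $B^1,\dots,B^r$ fan out from $Z_\rho$ in this order. Every variable inside a chain joins two neighboring sites. Since each chain has at least two sites, no two hulls share two sites. ∎

Call the sites $Z_\rho$ and the last site of the chain for $E^{-1}$ *closing*. Each variable $A$ is reached from $A_0$ by a unique sequence of steps at non-closing sites. Let $G_A$ be their product. Thus $G_{A_\rho}=I$ and $G_{B^l}=H_l$.

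If a matrix $G$ maps the subgraph of $f$ onto the subgraph of a function, we call that function $Gf$. As $\gamma\to0$, each $G_A$ tends to an invertible diagonal matrix with positive second entry, and $\beta\to0$. We may therefore fix $\gamma$ so small that
$$G_Af\text{ exists and is }\tfrac1{400}\text{-Lipschitz, for all }A\text{ and all }1000\beta\text{-Lipschitz }f.\tag{3}$$
This fixes the circuit. In particular, $1000\beta\le\frac1{400}$.

### 4.3 Analysis of the circuit

At an inner site, we write $M$ for the matrix of the entry port and $B$ for its variable. We write $M_l$ for the matrices of the exit ports and $A^l$ for their variables. All these matrices have norm at most 1. Moving $z$ down by $t>0$ moves each $M_lz$ straight down by more than $t/5$.

**Observation 4.4.** *For every $a\ge0$ there is an $a'$ such that the following holds in every weak solution, for all $z\neq0$ below a size depending only on $a$, $C_0$ and $\delta$. If $\operatorname{dep}(f_{A^l},M_lz)\ge-a|z|^2$ for all $l$, then $\operatorname{dep}(f_B,Mz)\ge-a'|z|^2$.*

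*Proof.* Move $z$ down by $t=5(a+4C_0)|z|^2$ to a point $z'$. For small $z$, we have $|z'|\le2|z|\le\delta/20$. Every exit port has margin less than $-4C_0|z|^2\le-C_0|z'|^2$ at $z'$. So the entry port has margin at least $-4C_0|z|^2$ at $z'$, and at least $-4C_0|z|^2-2t$ at $z$. ∎

*Proof of Lemma 4.1.* We treat the two outcomes in turn. Each requires only that $u_*$ be sufficiently large, independently of $w$.

**Suppose that $\mathcal M$ rejects $w$** and that a weak solution exists. Define
$$g(u)=\frac{f_{A_0}(\mu^{-u})}{\beta\mu^{-u}}.$$
Say that a point $p$ is *almost below* $A$ if $\operatorname{dep}(f_A,p)\ge-O(|p|^2)$. We apply Observation 4.4 a bounded number of times, so the hidden constants depend only on the circuit and $C_0$.

Let $u\ge u_0$, $v\in[0,41]$ and $\Phi_\rho g(u)\ge v$, and put $p=p(u,v)$. This point is as small as we need when $u_*$ is large. By (2), each $L_l^{-1}p$ lies in the subgraph of $f_{A_0}$. Following the ring to $A_\rho$ and the gate to $B^l$, we find that
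$$H_lL_l^{-1}p=T_l^{-1}Ep$$
is almost below $B^l$. At $Z_\rho$, these are the points $M_lz$ for the single point $z=M^{-1}Ep$. Hence $Ep$ is almost below $A_\rho$. Following the rest of the ring, $p$ is almost below $A_0$.

This says that $g(u)\ge v-C\mu^{-u}$ for a constant $C$, which is (R1). After enlarging $C$, the terminals give (R2) and $g(u_0+q_{\rm rej})\le20+C\mu^{-u_0}$. For large $u_*$, this contradicts Lemma 3.2.

**Suppose that $\mathcal M$ accepts $w$.** Take $g$, $\varepsilon\le\delta$ and $\zeta$ from Lemma 3.3, for a constant $C=C_1$ chosen below. Put $\tilde g=g-\zeta/2$. Define $F(0)=0$ and, for $x=\mu^{-u}>0$,
$$F(x)=\beta x\,g(u),\qquad F(-x)=\mu\beta x\,\tilde g(u).$$
The slope of $F$ is at most $\mu\beta(41+201/\ln\mu)<1000\beta$ in absolute value. Since $g$ and $\zeta$ have limits as $u\to\infty$, the function $F$ has one-sided derivatives at 0.

The table gives the values of three functions at $x$, divided by $\beta|x|$, where $|x|=\mu^{-u}$. Its last row concerns rule $\rho$, and the bound there comes from the rule's term $g(u+d)+100$.

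| Function | $x>0$ | $x<0$ |
|---|---|---|
| $F$ | $g(u)$ | $\mu\tilde g(u)$ |
| $E^{-1}F$ | $\tilde g(u)$ | $g(u)/\mu$ |
| $\min_l EL_lF$ | at most $\mu(41\mu-100)<0$ | $\mu\Phi_\rho g(u)$ |

By (A1), $g\ge2$ and $\zeta\le1$, the last two rows lie at least $\zeta(u)/2$ below the first. Let
$$\sigma(x)=|x|\,(\varepsilon+\min\{|x|,\delta\}).$$
Provided that $2C_1\delta\le1$, we obtain for all $|x|\le\delta$ that
$$\max\Big\{E^{-1}F(x),\ \min_l EL_lF(x)\Big\}\le F(x)-\tfrac12\beta C_1\sigma(x).\tag{4}$$

Set $f_A=G_AF+c_A\sigma$, where $c_{A_0}=0$ and the other constants $c_A\ge0$ are chosen below. Neither they nor $C_1$ will depend on $\delta$ or $w$. By (3), the functions $f_A$ are $\frac1{200}$-Lipschitz when $\delta$ is small. They vanish at 0 and have one-sided derivatives there. It remains to show that the required margins are at least $C_0\sigma(|z|)$.

Consider an inner site and a point $z=(z_1,z_2)$ with $|z|\le\delta$.

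*Case 1: $|z_2|\ge|z_1|$.* Under every port matrix, the second coordinate of the image of $z$ has the sign of $z_2$ and absolute value at least $\frac{16}{65}|z|\cos55^\circ\ge0.14|z|$. The function values are at most $|z|/200$ in absolute value. So an exit port (if $z_2\ge0$) or the entry port (if $z_2<0$) has margin at least $|z|/10$. This suffices for small $\delta$.

*Case 2: $|z_1|>|z_2|$.* The first coordinate $x$ of $Mz$ satisfies $|x|\ge\frac12|z|\sin\theta$, where $\theta$ is the entry port's opening. So $\sigma(x)\ge\kappa\sigma(|z|)$ for some $\kappa>0$ depending only on the circuit.

Assume that all exit ports have margin less than $C_0\sigma(|z|)$. Let $c=\max_l c_{A^l}$, and move $z$ down by $t=5(C_0+c)\sigma(|z|)$ to $z'$. Then $M_lz'$ lies in the subgraph of $G_{A^l}F$. Hence $Mz'$ lies in the subgraph of $MM_l^{-1}G_{A^l}F$, for every $l$.

If the site is not closing, then $MM_1^{-1}G_{A^1}=G_B$. The entry margin at $z$ is therefore at least $c_B\sigma(x)-2t$, which suffices if
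$$c_B=(11C_0+10c)/\kappa.$$
Every $B\ne A_0$ has exactly one non-closing entry, so this defines the constants recursively.

If the site is closing, then $G_B=I$, the points $Mz$ and $Mz'$ have the same first coordinate, and $MM_l^{-1}G_{A^l}$ is $EL_l$ or $E^{-1}$. By (4), the entry margin at $z$ is at least $\frac12\beta C_1\sigma(x)-t$. This suffices when $C_1$ is large.

Finally, consider a terminal with $Ms_X=p(u,v)$. For large $u_*$, we have $|s_X|\le2\mu^{-u}\le\delta$. By (A2) and (A3), its margin is at least
$$\beta\mu^{-u}\zeta(u)\ge\tfrac14\beta C_1\sigma(|s_X|),$$
which again suffices when $C_1$ is large.

The constants are chosen in the order $c_A$, $C_1$, $\delta$, $u_*$. Only $\varepsilon$ depends on the run. ∎

## 5 Undecidability of Small GD-Cover

In this section we realize every circuit geometrically. Sites become small rooms, and variables become systems of thin corridors. Additional pieces cover all of each room except a small core, which is left to the variables.

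**Lemma 5.1.** *For every circuit there are constants $C_0\ge1$, $\delta_0>0$, $n$ and $k$ with this property. From a rational $\delta\in(0,\delta_0]$ and pins, one can compute a polygonal domain $P$ with $n$ rational vertices such that:*

1. *if $k$ clusters cover $P$, then there is a weak solution;*
2. *if there is a strong solution, then $P$ has a small GD-cover with $k$ pieces.*

### 5.1 Description of the domain

**Rooms.** Give each port two rational unit vectors:
$$e_1=R_{-\gamma}(-\sin\theta,-\cos\theta),\quad e_2=R_{-\gamma}(\sin\theta,-\cos\theta)\qquad\text{(entry)},$$
$$e_1=(-\sin\theta,\cos\theta),\quad e_2=(\sin\theta,\cos\theta)\qquad\text{(exit)}.$$
Give each site four further rational unit vectors, spaced by right angles and different from its port vectors. The *mouths* of a site are the points $\eta e$ for all its vectors $e$, where the scale $\eta$ is fixed below. Its *room* is the convex hull of its mouths. We describe the points $z$ of a room in these local coordinates.

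**A plane graph.** For each variable $A$, put a *hub* $(A,1)$ in the relative interior of its hull, and join it to the sites of $A$ by segments. Glue a second copy of the disk along the circle, with hubs $(A,2)$. By (C2), this embeds a graph in the sphere, and hence in the plane.

By (C3), the cyclic order of the edges at an inner site is
$$(B,1),(A_1,1),\dots,(A_r,1),(A_r,2),\dots,(A_1,2),(B,2).$$
This is also the cyclic order of the corresponding vectors. So we can replace each site by its room, reflected if necessary, with the edge from $(A,i)$ ending at the mouth $\eta e_i$ of the port of $A$.

The two edges of an entry port are consecutive around their site. For each variable, add an edge between its hubs, the *rung*, running alongside the two edges of one entry port. At each of the four extra mouths of a room, add a dead-end path, called a *spike*.

**The skeleton.** Replace hub $(A,i)$ by a horizontal segment with an interior point $o_i$. Attach its edges perpendicularly from above at distinct points, two of which are the segment's ends. The edges to entries and the rung attach on one side of $o_i$, and the edges to exits on the other. This is possible by (C2).

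Draw the edges and spikes as disjoint axis-parallel paths of at least two segments each, with all vertices rational. At a mouth $\eta e$, the path leaves in a direction $e'\ne e$ with $\langle e,e'\rangle\ge0$. Scale the drawing by a rational factor so that its total length, including room perimeters, is below $\frac1{1000}$. This fixes $\eta$. Choose a rational $\tau\in(0,\eta/200]$ such that every segment has length at least $4\tau$, also after subdividing at the points $o_i$ and the attachments.

Inserting a small square wave into a segment lengthens a path by any prescribed positive rational amount. Use this to arrange the following lengths.

- The path from $o_i$ to each of its mouths has length $\frac12-\eta$.
- The path from $o_1$ to $o_2$ through the rung has length $\frac15$. Its midpoint is the *anchor* of the variable.
- Each spike has length $1-\eta+\tau$, and its last segment is unchanged.

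The rooms and paths form the *skeleton*. The paths of a variable $A$ form a tree $\Gamma_A$.

**Corridors.** Consider the paths that go from the center of a room straight to a mouth, and then on to $o_i$ or to the end of a spike. No point is a bend of two of them. At each bend, including those at the mouths, fix a small rational triangle, called a *notch*. It has a corner at the bend, and otherwise lies strictly inside the convex angle of the bend and avoids the skeleton and the other notches.

Let $\omega>0$ be a small rational. The *corridor* of a tree $\Gamma_A$ or of a spike is its closed $\ell_\infty$-neighborhood of radius $\omega$, minus the interiors of the notches.

Cut off each spike's corridor at arc length $1-\eta-2\tau$. Cap it with an isosceles triangle whose tip lies on the spike, at an arc length
$$\lambda\in[1-\eta-\tau,\ 1-\eta+\tau].$$
The tip is the *anchor* of the spike. Let $P$ be the union of the rooms and corridors, and let $k$ be the number of anchors.

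For small $\omega$, the set $P$ is a polygonal domain. The corridors are disjoint simple polygons and meet the rooms only near their own mouths. Each point of a corridor is within $O(\omega)$ of its tree or spike, by a path in the corridor. Every point of a spike's corridor is within distance $\lambda$ of its mouth, again inside the corridor.

**The tips.** We fix $\omega$ and $\delta_0\le\tau/3$ small enough for the arguments below, depending only on the circuit. For an inner site put $s_X=0$ and $r_X=\delta/20$. For a terminal put $r_X=|s_X|^2$. For a spike at a mouth $\eta e$ of $X$, compute a rational $\lambda$ with
$$|\eta e-s_X|-2r_X\ \le\ 1-\lambda\ <\ |\eta e-s_X|-r_X.\tag{5}$$
This $\lambda$ lies in the allowed range. Only the tips depend on $\delta$ and the pins, so $n$ and $k$ are constants.

### 5.2 Analysis of the domain

For a port, let $\ell_i(z)=|z-\eta e_i|-\eta$ and
$$\varphi(z)=\Big(\frac{\ell_1(z)-\ell_2(z)}2,\ \frac{\ell_1(z)+\ell_2(z)}2\Big).$$
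Its *chart* is $\psi=\varphi$ for an entry port and $\psi=-\varphi$ for an exit port. Since $\ell_i(z)=-\langle z,e_i\rangle+O(|z|^2)$, the derivative of $\psi$ at 0 is the port's matrix $M$. Choose $C'$ with $|\psi(z)-Mz|\le C'|z|^2$ for all ports and all $|z|\le\tau$, and put $C_0=2C'+27$.

The *true margin* is the margin computed with $\psi(z)$ in place of $Mz$. For 1-Lipschitz functions $f_A$, it is 2-Lipschitz in $z$, and for $|z|\le\tau$ it differs from the margin by at most $2C'|z|^2$.

Let $z$ lie in an entry room of $A$ and $z'$ in an exit room of $A$, with chart values $(x,y)$ and $(x',y')$. For $i=1,2$, *route $i$* goes from $z$ straight to its mouth $\eta e_i$, along $\Gamma_A$ through $o_i$ to the other mouth, and straight to $z'$. Its length is $1+\ell_i(z)+\ell_i(z')$. So the two routes have lengths
$$1+(y-y')\pm(x-x').\tag{6}$$

**Lemma 5.2.** *The following hold when $\omega$ and $\delta_0$ are small.*

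1. *Any two anchors are at distance more than 1. An anchor is at distance more than 1 from every room where its corridor has no mouth.*
2. *For $z,z'$ as above with $|z|,|z'|\le\delta_0$, we have $d_P(z,z')=1+(y-y')-|x-x'|$.*
3. *The tip of a spike at $\eta e$ is at distance $\lambda+|z-\eta e|$ from each point $z$ of its room with $|z|\le\delta_0$.*

*Proof.* As $\omega\to0$, paths of bounded length in $P$ have subsequences converging to paths in the skeleton, and length is lower semicontinuous. So lower bounds on distances in the skeleton hold in $P$ up to an error that tends to 0, uniformly in the positions of the tips.

In the skeleton, two rooms are more than $0.99$ apart. A variable's anchor is more than $0.59$ from every room, and a tip is more than $0.99$ from every room. Any path between different corridors meets a room. This proves (1).

For (2), cut the corridors crosswise near the middle of every rung and of every edge from a hub to a mouth. The cuts divide $P$ into simple polygons, or *cells*, one for each room and one for each hub. Any two cuts are more than $0.3$ apart, and every cut is more than $0.24$ from every room. So a path from $z$ to $z'$ that meets three cuts is longer than $1.08$, whereas both routes are shorter than $1.01$.

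A shortest path therefore meets only two cuts, and stays in the cells of the two rooms and of one hub adjacent to both. By (C2), this hub is $(A,i)$ for some $i$. The union of the three cells is a simple polygon containing route $i$. For small $\delta_0$, every bend of this route wraps around a notch. The route is thus locally shortest, and hence shortest in that polygon. Now (6) gives the claim.

For (3), a path from the tip to $z$ that meets a cut is longer than $1.4$. So a shortest path stays in the room's cell, where the path along the spike is locally shortest. ∎

*Proof of Lemma 5.1(1).* By Lemma 5.2(1), each of the $k$ clusters contains exactly one anchor. Let $Q_A$ be the cluster containing the anchor of $A$. Define
$$f_A(x)=\max\Big\{-1,\ \sup\big(y_0-|x-x_0|\big)\Big\},$$
where $(x_0,y_0)$ ranges over the chart values of the points $z\in Q_A$ with $|z|\le\delta$ in the entry rooms of $A$.

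This function is 1-Lipschitz. At each such point $z$, the entry port of $A$ has nonnegative true margin. By Lemma 5.2(2), the same holds for each exit port of $A$ at each point $z'\in Q_A$ of its room with $|z'|\le\delta$.

Now let $z$ be the pin of a terminal, or a point with $|z|\le\delta/20$ in the room of an inner site. By (5) and Lemma 5.2, it is at distance more than 1 from every tip, and from the anchor of every variable with no port there. So $z\in Q_A$ for a variable $A$ with a port there. That port has nonnegative true margin, and hence margin at least $-C_0|z|^2$. ∎

For the converse, fix a strong solution. The *core* of a site $X$ is the closed disk of radius $13r_X$ around $s_X$. It lies within $2\delta$ of the center of the room. We first cover the spikes and everything in the rooms outside the cores.

**Lemma 5.3.** *For each site, four small GD-pieces contained in $P$ cover the corridors of its spikes and its room outside the core.*

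*Proof.* Let $z$ lie in the room, with $\varrho=|z-s_X|\ge13r_X$. Since $|s_X|\le\eta/100$, one of the four spike mouths $\eta e$ is seen from $s_X$ within $46^\circ$ of $z$. With $b=|\eta e-s_X|$, we have $\varrho\le1.03b$, and so
$$|z-\eta e|^2\le b^2-2b\varrho\cos46^\circ+\varrho^2\le b^2-b\varrho/3.$$
By (5), $|z-\eta e|\le b-\varrho/6<1-\lambda$.

Thus the open disks of radius $1-\lambda$ around the four mouths cover all such points $z$. By compactness, so do inscribed regular polygons with enough sides. For each spike, take its corridor together with the part of the room inside its regular polygon.

Two points of the corridor are within $\lambda+O(\omega)<1$ of each other. Two points of the convex room part are within $2\eta$. A point of each kind can be joined through the mouth by a path of length at most $\lambda+(1-\lambda)$. ∎

**Lemma 5.4.** *Each core is covered by finitely many triangles lying within $3\delta$ of the room's center, on each of which one port has nonnegative true margin throughout.*

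*Proof.* At a terminal, the true margin is at least $27|s_X|^2$ at the pin. It is 2-Lipschitz, so it is positive on the core. The claim follows by compactness.

At an inner site, the largest true margin is at least $\varepsilon|z|$ on the core. The true margin of each port vanishes at 0 and has a one-sided derivative there in every direction. Hence, for each unit vector $e$, some port has true margin at least $\varepsilon t/2$ at $te$ for all small $t\ge0$. By the Lipschitz bound, its true margin is nonnegative on a thin triangle with apex 0 around the direction $e$.

Finitely many of these triangles cover a neighborhood of 0. On the rest of the core the largest true margin is positive, and compactness applies again. ∎

Assign each triangle to such a port. The *fan* of a port is the union of the sets $\operatorname{conv}(T\cup\{\eta e_1,\eta e_2\})$, where $T$ is an assigned triangle or the single point 0. These convex polygons lie in the room, and they share a triangle whose base joins the two mouths. So the fan is a star-shaped polygon.

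Let $Q_A$ be the corridor of $A$ together with the fans of its ports. Each fan overlaps the corridor just around its two mouths, and $Q_A$ is a polygonal domain.

**Lemma 5.5.** *$Q_A$ is a small GD-piece.*

*Proof.* We first show that a port has nonnegative true margin on its whole fan. Write $\varphi=(\hat x,\hat y)$. The condition reads $\hat y\le\hat f(\hat x)$, where $\hat f(x)$ is $f_A(x)$ for an entry and $-f_A(-x)$ for an exit. It holds on each set $T$.

The function $\hat y$ is convex. On $T$ it satisfies $|\hat y|\le3\delta\le\eta/200$. On the segment between the mouths it equals $-\eta(1-\sin\theta)\le-2\eta/65$. So moving a fraction $t$ of the way from a point of $T$ to a point of that segment lowers $\hat y$ by at least $t\eta/50$. It changes $\hat f(\hat x)$ by at most $2t\eta/200$. The condition therefore holds on the fan, and also $\hat y\le3\delta$ there.

For $p\in Q_A$, let $s(p)=d_{Q_A}(p,o_1)+d_{Q_A}(p,o_2)$. Then
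$$d_{Q_A}(p,q)\le\tfrac12\big(s(p)+s(q)\big).\tag{7}$$
A point of a fan sees both mouths within the fan, so it has $s(p)\le1+2\hat y\le1+6\delta$.

Each point of $\Gamma_A$ lies on a path in $Q_A$ from $o_1$ to $o_2$ that uses either the rung or the segment between the two mouths of a port. This path has length at most $1-2\eta+2\eta\cdot\frac{63}{65}=1-\frac{4\eta}{65}$. So for small $\omega$, every point of the corridor has $s(p)\le1-\eta/20$.

Now consider two points $p,q\in Q_A$.

*Case 1: one of them lies in the corridor.* Since $6\delta\le\eta/100$, inequality (7) gives $d_{Q_A}(p,q)<1$.

*Case 2: both lie in entry fans, or both in exit fans.* Their paths to $o_i$ through the mouths share a final stretch of length at least $\tau$. Omitting it and averaging over $i$ gives $d_{Q_A}(p,q)\le1+6\delta-2\tau\le1$.

*Case 3: one lies in an entry fan and the other in an exit fan.* Their chart values satisfy $y\le f_A(x)$ and $y'\ge f_A(x')$, so $y-y'\le|x-x'|$. Both routes lie in $Q_A$, and by (6) one of them has length at most 1. ∎

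*Proof of Lemma 5.1(2).* Take the pieces of Lemma 5.3 and the pieces $Q_A$, one for each anchor. They contain all the corridors. By Lemmas 5.3 and 5.4, they cover all the rooms. By Lemmas 5.3 and 5.5, they are small GD-pieces. ∎

**Remark 5.6.** In the definition of a fan, replace $\eta e_2$ by the midpoint of the two mouths. Each fan then meets its corridor at one mouth only, so $Q_A$ becomes a simple polygon. It is a subset of the old piece, and hence a cluster. The pieces of Lemma 5.3 are already simple, and $P$ is still covered. This proves the claim about hole-free pieces in Remark 1.4.

We can now prove the main theorem, which we restate.

**Theorem 1.1.** *There are constants $n,k$ and an algorithm that maps each $w\in\mathbb N$ to a polygonal domain $P_w$ with $n$ rational vertices such that $P_w$ has a small GD-cover with $k$ pieces if $\mathcal M$ accepts $w$, and cannot be covered by $k$ clusters if $\mathcal M$ rejects $w$. In particular, Small GD-Cover is undecidable, even for fixed $n$ and $k$.*

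*Proof.* Take the circuit of Lemma 4.1, and its constants $C_0,\delta_0,n,k$ from Lemma 5.1. Fix a rational $\delta\le\delta_0$ small enough for Lemma 4.1. Given $w$, compute the pins and then the domain $P_w$.

If $\mathcal M$ accepts $w$, there is a strong solution, and hence a small GD-cover with $k$ pieces. If $\mathcal M$ rejects $w$, there is no weak solution, and hence no cover by $k$ clusters. So the set of $w$ with $\mathrm{opt}(P_w)\le k$ contains all accepted inputs and no rejected input. By the choice of $\mathcal M$, it is undecidable. ∎

*Proof of Corollary 1.2.* Let $\varepsilon<1/k$. A number between $\mathrm{opt}$ and $(1+\varepsilon)\,\mathrm{opt}$ is less than $k+1$ exactly when $\mathrm{opt}\le k$, so no algorithm computes one.

The existence of a small GD-cover with at most $k$ pieces and at most a given number of vertices is a first-order sentence over the reals. A computable bound on the number of vertices would therefore make Small GD-Cover decidable. ∎

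## 6 Open Questions

Our pieces overlap where a gate takes a minimum, and they have holes so that two routes join their ends. It remains open whether optimal *partitions* of a polygonal domain into small GD-pieces are computable. The same question is open for covers by hole-free pieces measured in their own metric.

We have not tried to keep the constants small. What is the least $k$ for which Small GD-Cover is undecidable, and how many holes are needed? Similarly, Corollary 1.2 excludes only ratios very close to 1. It would be interesting to find the best ratio achievable by any algorithm, and to learn whether polynomial time achieves it.

Finally, the algorithm of Theorem 1.3 is far from efficient. We do not know whether covering a simple polygon is $\exists\mathbb R$-complete when $k$ is given in unary.

## References

1. A. Aamand, M. Abrahamsen, R. Browne, M. Goswami, P. N. Kasthurirangan, L. Kleist, J. S. B. Mitchell, V. Polishchuk, and J. Stade. Covering and partitioning complex objects with small pieces. arXiv:2603.23216.
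2. M. Abrahamsen. Covering polygons is even harder. *FOCS*, 2021.
3. M. Abrahamsen, A. Adamaszek, and T. Miltzow. The art gallery problem is ∃ℝ-complete. *Journal of the ACM* 69, 2022.
4. M. Abrahamsen and N. L. Rasmussen. Partitioning a polygon into small pieces. *SODA*, 2025. arXiv:2211.01359.
5. M. Abrahamsen and J. Stade. Hardness of packing, covering and partitioning simple polygons with unit squares. *FOCS*, 2024.
6. S. W. Bae, M. Korman, and Y. Okamoto. The geodesic diameter of polygonal domains. *Discrete & Computational Geometry* 50, 2013.
7. P. Barceló, D. Figueira, and R. Morvan. Undecidability of colorability for automatic graphs and its consequences for separability problems. arXiv:2612.50703.
8. S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer, 2006.
9. R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.
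10. K. Borsuk. On the imbedding of systems of compacta in simplicial complexes. *Fundamenta Mathematicae* 35, 1948.
11. M. R. Bridson and A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
12. R. Browne and P. N. Kasthurirangan. Decomposing a simple polygon with geodesic unit-balls. *ESA*, 2026. arXiv:2607.09983.
13. E. D. Demaine and S. Langerman. Tiling with three polygons is undecidable. arXiv:2409.11582.
14. P. Koiran, M. Cosnard, and M. Garzon. Computability with low-dimensional dynamical systems. *Theoretical Computer Science* 132, 1994.
15. M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
16. C. Moore. Unpredictability and undecidability in dynamical systems. *Physical Review Letters* 64, 1990.
17. J. H. Reif, J. D. Tygar, and A. Yoshida. Computability and complexity of ray tracing. *Discrete & Computational Geometry* 11, 1994.
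18. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
19. G. T. Toussaint. Computing geodesic properties inside a simple polygon. *Revue d'Intelligence Artificielle* 3, 1989.
20. I. Vigan. Packing and covering a polygon with geodesic disks. arXiv preprint, 2013.
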